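\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{question}[lem]{Question}
{\theoremstyle{definition}\newtheorem{remark}[lem]{Remark}}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bB}{\mathbb B}
\newcommand{\db}{\overline\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\bf Conformal rigidity of the Bergman metric without Stein or symmetry hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the Bergman metric of a bounded domain $M\subseteq\bC^n$, $n\ge2$, is locally conformal, through a holomorphic map, to the complete Bergman metric of a bounded domain $\Omega\subseteq\bC^n$. Ebenfelt, Treuer and Xiao asked whether $M$ must be biholomorphic to $\Omega$ minus a Bergman-negligible set. They proved this when $M$ is Stein, and for certain $\Omega$ with many automorphisms. We replace these global hypotheses by a condition at one boundary point of either domain. The answer is affirmative for every $M$ if $\Omega$ has a real-analytic strongly pseudoconvex boundary point. It is affirmative for every $\Omega$ if $M$ contains a homothetic copy of its convex hull that touches the boundary of the hull. In particular, if $M$ has $C^{1,1}$ boundary, then it is biholomorphic to $\Omega$. The main tool is a local construction of a weight for which a given power of the Bergman kernel is reproducing.
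\end{abstract}

\section{Introduction}

The Bergman metric is a real-analytic metric defined by global data, and it is natural to ask how much of a complex manifold can be read from one of its germs. Sets that the Bergman space does not see cannot be detected in this way.

\begin{definition}
A relatively closed subset $E$ of a domain $\Omega$ is \emph{Bergman-negligible} if it has measure zero and every $L^2$ holomorphic function on $\Omega\setminus E$ extends holomorphically to $\Omega$.
\end{definition}

As in \cite{ETX26}, a \emph{model domain} is a bounded domain $\Omega\subseteq\bC^n$ whose Bergman metric $\omega_\Omega$ is complete. A connected complex manifold is \emph{Bergman-nondegenerate} if it has a Bergman metric and its Bergman space separates points. Ebenfelt, Treuer and Xiao posed the following problem \cite[Question 1.2]{ETX26}. We state it for Bergman-nondegenerate manifolds. This property holds for all bounded domains, so it is necessary for the conclusion.

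\begin{question}\label{Q}
Let $M$ be a Bergman-nondegenerate manifold of dimension $n\ge2$, and let $\Omega\subseteq\bC^n$ be a model domain. Suppose that a holomorphic map $f\colon U\to\Omega$ and a positive function $\Lambda$, defined on a nonempty open connected set $U\subseteq M$, satisfy
\begin{equation}\label{conf}
\omega_M=\Lambda f^*\omega_\Omega .
\end{equation}
Does $f$ extend to a biholomorphism from $M$ onto the complement of a Bergman-negligible subset of $\Omega$?
\end{question}

For $\Omega=\bB^n$ this is the uniformization problem for Bergman metrics of constant negative holomorphic sectional curvature. It was solved by Lu \cite{Lu66} for complete metrics, by Huang and Li \cite{HL} for Stein manifolds, and without pseudoconvexity in earlier work of Ebenfelt, Treuer and Xiao; see \cite[\S1]{ETX26} for the history.

For a general model, $\Lambda$ is a constant $\lambda$, and the work of Mok \cite{Mo12} extends $f$ to a biholomorphism onto a subdomain of $\Omega$. When $\lambda=1$, the complement of this subdomain is negligible \cite{ETX26,Yu26}. The whole question is therefore whether $\lambda=1$. Yuan \cite[Proposition 3.2]{Yu26} showed that $\lambda\ge1$. Equality is known in the following cases:
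\begin{enumerate}
\item $M$ is Stein (\cite[Theorem 1]{ETX26} and \cite{Yu26});
\item the automorphism orbits through an analytically Zariski dense subset of $\Omega$ contain holomorphic curves \cite[Theorem 2]{ETX26};
\item $\Omega$ is a Hartogs domain defined by a homogeneous K\"ahler metric on a bounded homogeneous domain \cite[Theorem 6]{ETX26}.
\end{enumerate}
Thus, once $M$ is not Stein, these results need a large automorphism group. Our two theorems use no automorphisms. The first places no further condition on $M$.

\begin{theorem}\label{T1}
Let $M$, $\Omega$, $f$ and $\Lambda$ be as in Question~\ref{Q}. Assume that $\Omega$ has real-analytic, strongly pseudoconvex boundary near one point $p\in\partial\Omega$. Then $\Lambda\equiv1$, and $f$ extends to a biholomorphism $F\colon M\to D\subseteq\Omega$ with $\Omega\setminus D$ Bergman-negligible.
\end{theorem}

No regularity is required of the rest of $\partial\Omega$. The theorem contains case 3 above.

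\begin{cor}\label{C1}
Question~\ref{Q} has an affirmative answer when $\Omega$ is any bounded pseudoconvex domain with real-analytic boundary, any ellipsoid $\{\sum|z_j|^{2p_j}<1\}$ with all $p_j>0$, or any Hartogs domain as in \cite[Theorem 6]{ETX26}.
\end{cor}

The second theorem places no further condition on the model.

\begin{theorem}\label{T2}
Let $M$, $\Omega$, $f$ and $\Lambda$ be as in Question~\ref{Q}, where $M\subseteq\bC^n$ is a bounded domain with convex hull $\mathcal C$. Assume that
\begin{equation}\label{hull}
p+\varepsilon(\mathcal C-p)\subseteq M\quad\text{for some }p\in\partial\mathcal C\text{ and }\varepsilon>0 .
\end{equation}
Then $\Lambda\equiv1$, and $f$ extends to a biholomorphism $F\colon M\to D\subseteq\Omega$ with $\Omega\setminus D$ Bergman-negligible.
\end{theorem}

Every bounded domain with $C^{1,1}$ boundary satisfies \eqref{hull}. For these domains the negligible set disappears, and pseudoconvexity becomes a conclusion.

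\begin{cor}\label{C2}
Let $M\subseteq\bC^n$, $n\ge2$, be any bounded domain with $C^{1,1}$ boundary, and let $\Omega$ be any model domain. Then every local holomorphic map satisfying \eqref{conf} extends to a biholomorphism from $M$ onto $\Omega$.
\end{cor}

The difficulty in Theorem~\ref{T1} is that $D=F(M)$ is an arbitrary subdomain of $\Omega$. It might be so finely perforated that its indicator function imitates a power of the boundary distance. This does happen, up to any prescribed error.

\begin{pro}\label{unstable}
For $n\ge2$, $\lambda>1$ and $\varepsilon>0$ there is a domain $D\subseteq\bB^n$ with $(1-\varepsilon)\lambda\omega_{\bB^n}\le\omega_D\le(1+\varepsilon)\lambda\omega_{\bB^n}$ on all of $D$.
\end{pro}

A proof must therefore use the exact identity of the metrics. We construct a continuous weight $w$ near $p$ for which $K_\Omega^\lambda$ is a reproducing kernel, up to errors that are exponentially small on peak functions. A Laplace transform argument then shows that, near $p$, the indicator function of $D$ agrees almost everywhere with $|\eta|^2w$ for a holomorphic function $\eta$. This rules out perforation.

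The principle that a weight and its Bergman kernel are microlocal inverses is due to Kashiwara \cite{Ka77}. Local reproducing kernels appear in \cite{BBS08,RSV20}, and our Volterra operators are an elementary version of microdifferential operators acting on holomorphic functions, as in \cite{BS76}. Recovering a density from products of exponentials is modeled on the linearized Calder\'on problem \cite{DKSU09,SU16}.

\begin{remark}
We do not settle Question~\ref{Q} in full. In a counterexample, no bounded realization of $\Omega$ could have a real-analytic strongly pseudoconvex boundary point, and no bounded realization of $M$ could satisfy \eqref{hull}.
\end{remark}

In \S\ref{S2} we collect the known results that we use. The weight is constructed in \S\ref{S3}. Theorem~\ref{T1} and its corollary are proved in \S\ref{S4}, Theorem~\ref{T2} and its corollary in \S\ref{S5}, and Proposition~\ref{unstable} in \S\ref{S6}.

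\section{Preliminaries}\label{S2}

We write $A^2(\Omega)$ for the Bergman space and $K_\Omega(x,z)$ for its kernel. We set $K_\Omega(z)=K_\Omega(z,z)$, so that $\omega_\Omega=i\partial\db\log K_\Omega$. Model domains are pseudoconvex, by Bremermann's theorem.

\subsection{Reduction to the normalizing constant}

The next statement combines Proposition 2.2, Proposition 5.3 and the first part of the proof of Theorem 11 in \cite{ETX26}. The extension of $f$ goes back to \cite{Mo12}.

\begin{pro}\label{reduce}
In the setting of Question~\ref{Q}, $\Lambda$ is a constant $\lambda>0$, and $f$ extends to a biholomorphism $F$ from $M$ onto a domain $D\subseteq\Omega$ satisfying
\begin{equation}\label{scale}
\omega_D=\lambda\omega_\Omega\quad\text{on }D .
\end{equation}
If $\lambda=1$, then $\Omega\setminus D$ is Bergman-negligible.
\end{pro}

Let $D\subseteq\Omega$ be bounded domains satisfying \eqref{scale}, and let $\{\phi_j\}$ be an orthonormal basis of $A^2(D)$ with $\phi_1$ constant. On a ball in $D$ we have $|\eta|^2K_D=K_\Omega^\lambda$ with $\eta$ holomorphic. Put $h_j=\eta\phi_j$. By the Calabi-type theorem \cite[Theorem 10]{ETX26}, the map $(h_j)$ into $\ell^2$ continues holomorphically along all paths in $\Omega$, and any two branches differ by a unimodular constant factor. We continue $\eta=h_1/\phi_1$ along with it.

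For $g=\sum c_j\phi_j\in A^2(D)$, the quotient $\eta^{-1}\sum c_jh_j$ is a single-valued meromorphic extension of $g$ to $\Omega$, which we again call $g$. Thus every branch satisfies
\begin{equation}\label{branch}
\sum|h_j|^2=K_\Omega^\lambda,\qquad \eta g=\sum c_jh_j,\qquad |\eta g|^2\le\|g\|_{L^2(D)}^2K_\Omega^\lambda .
\end{equation}
In particular $\eta$ has no zeros in $D$.

\begin{lem}\label{bounded}
We have $|\eta|^2\le K_\Omega^{\lambda-1}$ on $\Omega$. Every bounded holomorphic function on $D$ extends holomorphically to $\Omega$ with the same bound.
\end{lem}

\begin{proof}
For the first claim, take the supremum in \eqref{branch} over unit vectors $g\in A^2(\Omega)$. For the second, let $|b|\le1$ on $D$, apply \eqref{branch} to $b^j$, and let $j\to\infty$. This gives $|b|\le1$ off the zero set of $\eta$, and Riemann's extension theorem applies.
\end{proof}

\subsection{Two auxiliary results}

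Fix $\xi\in\bC^n$, and let $\nabla=\iota-\db$, where $\iota$ is contraction with $2\pi i\sum(z_j-\xi_j)\partial/\partial z_j$. Let $\gamma=\gamma_{0,0}+\dots+\gamma_{n,n}$ be a compactly supported current, smooth near $\xi$, with $\nabla\gamma=0$. Andersson's formula \cite[Proposition 2.1]{An06} gives
\begin{equation}\label{andersson}
\int\gamma_{n,n}=\gamma_{0,0}(\xi).
\end{equation}

If $\Omega$ is pseudoconvex, then $1/K_\Omega(z)$ is at most the volume of the Azukawa indicatrix at $z$, by B{\l}ocki and Zwonek \cite[Theorem 2]{BZ15}. This indicatrix lies in the Carath\'eodory indicatrix $I_\Omega(z)$, the set of $X$ with $\sup|db_z(X)|<1$. Here the supremum is over holomorphic maps $b$ from $\Omega$ to the unit disk with $b(z)=0$. Hence
\begin{equation}\label{BZ}
K_\Omega(z)\ge1/\vol I_\Omega(z).
\end{equation}

\section{A local reproducing theorem}\label{S3}

In this section $\Omega\subseteq\bC^n$, $n\ge2$, is bounded and pseudoconvex, with real-analytic strongly pseudoconvex boundary near $p$. Choose holomorphic coordinates $z=(z',z_n)$ centered at $p$ in which $\Omega=\{\delta>0\}$ locally, where $\delta(z)=\rho(z,\bar z)$ is real, $\rho$ is holomorphic, and
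\[
\rho(z,\zeta)=z_n+\zeta_n-z\cdot\zeta+O(|(z,\zeta)|^3).
\]
We regard elements of Bergman spaces as $(n,0)$-forms and represent them near $p$ in these coordinates. Near $0$, Taylor's formula gives
\begin{equation}\label{geom}
\re z_n\ge\tfrac14|z|^2\ \text{ on }\overline\Omega,\qquad
2\re\rho(x,\bar z)\ge\delta(x)+\delta(z)+\tfrac12|x-z|^2 .
\end{equation}
The letter $B$ denotes a small ball centered at $0$, so that $\delta$ is strongly concave on $B$. A \emph{cutoff} is a function $\chi\in C_c^\infty(B)$ with values in $[0,1]$ that equals $1$ near $0$. Powers and logarithms are principal, and are continued analytically where indicated.

Fix $\beta\ge0$ and put $m=n+1+\beta$. For $c\ge0$ set
\[
\|g\|_{B,c}=\int_{\Omega\cap B\cap\{\re z_n>c\}}|g|\,\delta^\beta\,dV .
\]
Let $\mathcal A(B)$ be the space of holomorphic functions on $\Omega\cap B$ with $\|g\|_{B,0}<\infty$.

\begin{definition}
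A kernel is \emph{admissible} if it has the form
\[
k(x,\zeta)=\rho^{-m}A(x,\zeta,\rho\log\rho),\qquad\rho=\rho(x,\zeta),
\]
with $A$ holomorphic near $0\in\bC^{2n+1}$ and $A(0)\ne0$.

A linear operator $S$ defined on $\mathcal A(B)$ is \emph{residual} if there are a neighborhood $W$ of $0$ and constants $c,C>0$ such that every $Sg$ extends holomorphically from $\Omega\cap W$ to $W$, with $\sup_W|Sg|\le C\|g\|_{B,c}$.
\end{definition}

For an admissible $k$, a function $w=O(\delta^\beta)$ and a cutoff $\chi$, put
\[
\Pi^\chi_{k,w}g(x)=\int_\Omega\chi(z)\,k(x,\bar z)\,g(z)\,w(z)\,dV(z).
\]
By \eqref{geom}, a change of cutoff changes this by a residual operator.

\begin{theorem}\label{weight}
Let $k$ be admissible. There is a continuous complex-valued function $w$ on $\Omega$ near $0$, with $|w|\asymp\delta^\beta$, such that $\Pi^\chi_{k,w}-I$ is residual for every sufficiently small $B$ and every cutoff $\chi$.
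\end{theorem}

\subsection{Two integration formulas}

We shall integrate by parts against expressions bounded by $\delta^{\beta+1}G$, where $G\in L^1(\delta^\beta dV)$. There is then no term on $\partial\Omega$. Indeed, cutting off smoothly in the layer $\epsilon<\delta<2\epsilon$ produces an error $O(\int_{\delta<2\epsilon}G\delta^\beta dV)$, which tends to zero.

If $H(z,\zeta)$ is bounded and holomorphic near $0$ and $\gamma\ge0$, then on a smaller neighborhood
\begin{equation}\label{primitive}
\rho^\gamma H=\partial_{\zeta_n}(\rho^{\gamma+1}H_1)=\partial_{z_n}(\rho^{\gamma+1}H_2),
\end{equation}
with $H_1,H_2$ holomorphic and depending linearly and boundedly on $H$. For instance, in the coordinates $(z,\zeta',\rho)$ take $H_1=\int_0^1s^\gamma(H/\rho_{\zeta_n})(z,\zeta',s\rho)\,ds$.

\begin{lem}\label{smooth}
If $H(x,z,\zeta)$ is holomorphic near $0$ and $\chi$ has sufficiently small support, then $g\mapsto\int_\Omega\chi H(x,z,\bar z)g\,\delta^\beta dV$ is residual.
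\end{lem}

\begin{proof}
By \eqref{primitive}, the integral equals $-\int_\Omega(\partial_{\bar z_n}\chi)H_1\,g\,\delta^{\beta+1}dV$.
\end{proof}

Let $q(x,z,\zeta)=\int_0^1\rho_z(z+s(x-z),\zeta)\,ds\in\bC^n$. Then
\[
\rho(x,\zeta)-\rho(z,\zeta)=q\cdot(x-z),\qquad q=(0,\dots,0,1)-\zeta+O(|(x,z,\zeta)|^2).
\]
Given $R>0$, consider the convex set of directions
\[
\mathcal E=\{v=(v',1):|v_j|\le R\text{ for }j<n\}.
\]
If $B$ is small in terms of $R$, then $\re(q\cdot v)>0$ and $\delta(z+tv)\ge\delta(z)+t$ for $v\in\mathcal E$ and $t\ge0$, as long as the points involved lie in $B$. The next lemma is a localized Berndtsson--Andersson formula \cite{BA82}. In integrals, $\zeta$ is always set equal to $\bar z$.

\begin{lem}\label{BA}
There is a holomorphic function $J(x,z,\zeta)$ near $0$, depending only on $\rho$ and $\beta$, with $J(0)\ne0$ and with the following property. For each cutoff $\chi$ there are a neighborhood $W$ of $0$ and a bounded function $E(x,\xi,z)$, holomorphic in $(x,\xi)\in W\times W$ and vanishing for $z\notin\supp d\chi$, such that
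\[
\int_\Omega\frac{\chi\,g\,J\,\delta^\beta\,dV}{(\rho(x,\bar z)+t\,q\cdot v)^m}=g(x+tv)+\int_\Omega E(x,x+tv,z)\,g\,\delta^\beta dV
\]
whenever $g\in\mathcal A(B)$, $x\in\Omega\cap W$, $v\in\mathcal E$, $t\ge0$ and $x+tv\in W$.
\end{lem}

\begin{proof}
Put $\xi=x+tv$ and $N=\delta+q\cdot(\xi-z)=\rho(x,\bar z)+q\cdot(\xi-x)$. By \eqref{geom}, $\re N\ge\delta(x)/2$ on $\Omega\cap B$. Let
\[
\Theta=\frac{\sum q_jdz_j}{2\pi i\,\delta},\qquad \mathsf s=\frac{\partial|z|^2}{2\pi i\,\bar z\cdot(z-\xi)} .
\]
Since $\nabla^2=0$ and $\iota\mathsf s=1$, the forms
\begin{align*}
\gamma_1&=\chi-\db\chi\wedge\sum_{j=0}^{n-1}\mathsf s\wedge(\db\mathsf s)^j,\\
\gamma_2&=(1-\nabla\Theta)^{-\beta-1}=\sum_{j=0}^n\binom{-\beta-1}{j}\Big(\frac\delta N\Big)^{\beta+1+j}(\db\Theta)^j
\end{align*}
are $\nabla$-closed on $\Omega\cap B$. Their scalar parts equal $1$ at $\xi$.

We have $(\db\Theta)^j=O(\delta^{-j-1})$ and $\db\delta\wedge(\db\Theta)^j=O(\delta^{-j})$. Hence $\gamma_2=O(\delta^\beta)$ and $\db\delta\wedge\gamma_2=O(\delta^{\beta+1})$. By the cutoff argument above, the extension of $g\gamma_1\wedge\gamma_2$ by zero is a $\nabla$-closed current, and \eqref{andersson} applies to it.

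The $(n,n)$-part of $\gamma_2$ is $J\delta^\beta N^{-m}dV$, where $J$ is a nonzero constant multiple of
\[
\det\begin{pmatrix}\rho(z,\zeta)&\partial_{\zeta_l}\rho(z,\zeta)\\ q_j&\partial_{\zeta_l}q_j\end{pmatrix}.
\]
This determinant equals $(-1)^n$ at $0$. The terms containing $\db\chi$ define $E$. For $z\in\overline\Omega\cap\supp d\chi$, both $\re N$ and $|\bar z\cdot(z-\xi)|$ have positive lower bounds for all $(x,\xi)$ near $0$. So $E$ is bounded and holomorphic as stated.
\end{proof}

\subsection{Volterra operators}

A \emph{Volterra operator} is an operator of the form
\[
P_Tg(x)=\int_Y\int_0^T\kappa_y(x,t)\,g(x+tv_y)\,dt\,dy .
\]
Here $(Y,dy)$ is a finite measure space and $v_y\in\mathcal E$. For some $r_0>0$, the functions $\kappa_y$ are holomorphic on $\{|x|<r_0,\ 0<|t|<r_0,\ |\arg t|<\pi/4\}$, and $|\kappa_y|\le C|t|^{-1/2}$ uniformly in $y$. We call $P$ \emph{regular} if the $\kappa_y$ are holomorphic and uniformly bounded on $\{|x|,|t|<r_0\}$.

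Both $\delta$ and $\re z_n$ increase in the directions $v_y$. So for small $T$,
\begin{equation}\label{Pbound}
\|P_Tg\|_{\frac12B,c}\le C\|g\|_{B,c}\qquad(c\ge0).
\end{equation}
Consequently $SP_T$ is residual on $B$ if $S$ is residual on $\frac12B$. Also $P_TS$ is residual if $S$ is residual and $T$ is small in terms of $S$.

\begin{lem}\label{inverse}
For each Volterra operator $P$ there is a Volterra operator $Q$ such that $(I+P_{T'})(I+Q_T)-I$ and $(I+Q_T)(I+P_{T'})-I$ are residual for all small $T,T'>0$. If $P$ is regular, so is $Q$.
\end{lem}

\begin{proof}
In the $j$-fold composition of $P$, write the lengths as $s_1t,\dots,s_jt$, with $s$ in the simplex $\Delta_j=\{s_i>0,\ \sum s_i=1\}$. We obtain the parameter space $Y^j\times\Delta_j$, the direction $\sum s_iv_{y_i}\in\mathcal E$, and the kernel
\[
t^{j-1}\prod_{i=1}^j\kappa_{y_i}\Big(x+t\sum_{l<i}s_lv_{y_l},\,s_it\Big).
\]
These kernels are holomorphic on one region of the required form, independent of $j$. They are bounded there by $|t|^{-1/2}C^j\prod s_i^{-1/2}$, and
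\[
\int_{\Delta_j}\prod s_i^{-1/2}\,ds=\pi^{j/2}/\Gamma(j/2).
\]
Absorb the factor $C^j\prod s_i^{-1/2}$ into the measure. The disjoint union of the parameter spaces over $j\ge1$ then has finite measure. Attaching the signs $(-1)^j$ defines a Volterra operator $Q$, which is regular if $P$ is.

In either product, the contributions of total length $t\le\min(T,T')$ cancel. For $x$ near $0$, the remaining contributions evaluate $g$ on a fixed compact subset of $\Omega\cap B$, and so they are residual.
\end{proof}

\begin{lem}\label{main}
Let $k=\rho^{-m}A$ be admissible. Put
\[
b(z,\zeta)=J(z,z,\zeta)/A(z,\zeta,0),\qquad w_0(z,\zeta)=\rho(z,\zeta)^\beta b(z,\zeta).
\]
For a suitable $R$ there is a Volterra operator $P$ such that $\Pi^\chi_{k,w_0}-(I+P_T)$ is residual for every small $B$, every cutoff $\chi$, and all sufficiently small $T$. If $A$ is independent of its last variable, then $P$ is regular.
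\end{lem}

\begin{proof}
We write $kb$ as a superposition of the kernels in Lemma~\ref{BA}.

\medskip\noindent{\bf Step 1. New coordinates.}
Put $\theta=-q'/q_n$ and $\sigma=\rho(x,\zeta)/q_n$. At $x=z=0$ we have $(\theta,\sigma)=\zeta+O(|\zeta|^2)$, so $(x,z,\theta,\sigma)$ are holomorphic coordinates near $0$. In these coordinates
\begin{gather*}
\rho(x,\zeta)+t\,q\cdot v=q_n(\sigma+t-t\,\theta\cdot v'),\\
q_n^m\,k(x,\zeta)\,b(z,\zeta)/J=\sigma^{-m}\mathcal F(x,z,\theta,\sigma,\sigma\log\sigma),
\end{gather*}
with $\mathcal F$ holomorphic near $0$. The choice of $b$ gives $\mathcal F(x,x,\theta,0,0)=1$. Set $\mathcal F_0(x,z)=\mathcal F(x,z,0,0,0)$, and expand
\[
\sigma^{-m}(\mathcal F-\mathcal F_0)=\sum_{\alpha\in\mathbb N^{n-1}}\varphi_\alpha(x,z,\sigma)\,\theta^\alpha .
\]
For some $r>0$, the $\varphi_\alpha$ continue holomorphically to $|x|,|z|<r$, $0<|\sigma|<r$, $|\arg\sigma|<3\pi/2$. There Cauchy's estimates give
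\begin{equation}\label{phi}
|\varphi_\alpha|\le Cr^{-|\alpha|}|\sigma|^{-m}\big(|x-z|+|\sigma|^{1/2}\big),\qquad|\varphi_0|\le C|\sigma|^{-m+1/2}.
\end{equation}
Take $R=4/r$. For small $B$, $x\in\Omega\cap B$ and $z\in\overline\Omega\cap B$, the pair $(\theta,\sigma)$ lies in the region
\begin{equation}\label{region}
R\sum|\theta_j|<\tfrac14,\qquad0<|\sigma|<r,\qquad|\arg\sigma|<\tfrac{3\pi}4 .
\end{equation}

\medskip\noindent{\bf Step 2. Inversion of a Stieltjes transform.}
We use a local form of Sumner's inversion formula \cite{Su49}. Suppress $x,z$ and put $\mu=m+|\alpha|\ge3$. Let $\Gamma_t$ be the path $s=te^{i\vartheta}$, $-\pi\le\vartheta\le\pi$. Define
\begin{align*}
\psi_\alpha(t)&=\frac{\mu-1}{2\pi i}\int_{\Gamma_t}(s+t)^{\mu-2}\varphi_\alpha(s)\,ds,\\
H_\alpha(t,\sigma)&=\frac1{2\pi i}\int_{\Gamma_t}\frac{(s+t)^{\mu-1}}{(\sigma+t)^{\mu-1}}\,\frac{\varphi_\alpha(s)}{s-\sigma}\,ds .
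\end{align*}
Let $0<\sigma<T<r$. The second integrand vanishes at the ends of $\Gamma_t$, so differentiation gives $\partial_tH_\alpha=-\psi_\alpha(t)(\sigma+t)^{-\mu}$ for $t\ne\sigma$. As $t$ increases through $\sigma$, the function $H_\alpha$ jumps by the residue $\varphi_\alpha(\sigma)$. As $t\to0$ it tends to $0$, by \eqref{phi}. Therefore
\begin{equation}\label{stieltjes}
\varphi_\alpha(\sigma)=\int_0^T\frac{\psi_\alpha(t)\,dt}{(\sigma+t)^{\mu}}+H_\alpha(T,\sigma).
\end{equation}
The function $H_\alpha(T,\cdot)$ is holomorphic on $|\sigma|<T/2$, where it is bounded by $C_TR^{|\alpha|}$. The function $\psi_\alpha$ is holomorphic for $0<|t|<r$, $|\arg t|<\pi/2$, and
\[
|\psi_\alpha|\le C\mu\,(2/r)^{|\alpha|}|t|^{|\alpha|-1}\big(|x-z|+|t|^{1/2}\big),\qquad|\psi_0|\le C|t|^{-1/2}.
\]

Let $\mathbb T\subseteq\mathcal E$ be the torus $|v_1|=\dots=|v_{n-1}|=R$, with normalized Haar measure $dv$. Write $(m)_j=m(m+1)\cdots(m+j-1)$. For $v\in\mathbb T$ put
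\[
a(x,z,t,v)=\sum_\alpha\frac{\alpha!}{(m)_{|\alpha|}}\,t^{-|\alpha|}\psi_\alpha(x,z,t)\,(v')^{-\alpha}.
\]
Since $\alpha!\le(m)_{|\alpha|}$, the series converges, and
\begin{equation}\label{abound}
|a|\le C|t|^{-1}\big(|x-z|+|t|^{1/2}\big),\qquad\int_{\mathbb T}a\,dv=\psi_0=O(|t|^{-1/2}).
\end{equation}
On the region \eqref{region} we have $|\sigma+t|\ge t/\sqrt2$ for $t>0$. The binomial series therefore gives
\begin{equation}\label{torus}
\int_{\mathbb T}\frac{a\,dv}{(\sigma+t-t\,\theta\cdot v')^m}=\sum_\alpha\frac{\psi_\alpha(t)\,\theta^\alpha}{(\sigma+t)^{m+|\alpha|}} .
\end{equation}
This is $O(t^{-1/2})$, uniformly for $\sigma$ bounded away from $0$. Define a holomorphic function $H$ on the region \eqref{region} by
\begin{equation}\label{super}
\sigma^{-m}\mathcal F=\sigma^{-m}\mathcal F_0+\int_0^T\!\!\int_{\mathbb T}\frac{a\,dv\,dt}{(\sigma+t-t\,\theta\cdot v')^m}+H .
\end{equation}
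By \eqref{stieltjes} and \eqref{torus}, $H=\sum H_\alpha(T,\sigma)\theta^\alpha$ for small $\sigma>0$. So $H$ extends holomorphically to $|\sigma|<T/2$.

\medskip\noindent{\bf Step 3. Integration.}
Fix $\chi$, and take $T$ so small that Lemma~\ref{BA} applies for $0\le t\le T$ and $x\in\Omega$ near $0$. Multiply \eqref{super} by $\chi gJq_n^{-m}\delta^\beta$ and integrate over $z\in\Omega$. The left side becomes $\Pi^\chi_{k,w_0}g(x)$.

The term with $H$ is residual. Indeed, Lemma~\ref{smooth} handles a small neighborhood of $z=0$, and elsewhere the integrand is holomorphic in $x$ near $0$, by \eqref{geom}. By Lemma~\ref{BA} with $t=0$, the term with $\mathcal F_0$ is $\mathcal F_0(x,x)g(x)=g(x)$ plus a residual term.

For fixed $x\in\Omega$, $\sigma$ is bounded away from $0$. In the middle term we may therefore integrate first in $z$, then in $v$, then in $t$. Apply Lemma~\ref{BA} to the holomorphic function $a(x,\cdot,t,v)g$. The result is
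\begin{multline*}
\int_0^T\!\!\int_{\mathbb T}a(x,x+tv,t,v)\,g(x+tv)\,dv\,dt\\
+\int_0^T\!\!\int_\Omega\Big[\int_{\mathbb T}a(x,z,t,v)E(x,x+tv,z)\,dv\Big]g\,\delta^\beta\,dV\,dt .
\end{multline*}
By \eqref{abound}, the first line is $P_Tg(x)$ for a Volterra operator $P$ whose kernel is independent of $B$, $\chi$ and $T$. Since $E(x,x+tv,z)=E(x,x,z)+O(t)$, \eqref{abound} also shows that the bracket is $O(t^{-1/2})$, uniformly for $x$ in a full neighborhood of $0$. So the second line is residual.

Finally, suppose that $A$ is independent of its last variable. Then $\sigma^m\varphi_\alpha$ is holomorphic at $\sigma=0$. Hence $ta$ is holomorphic on $|t|<r$, and \eqref{abound} holds there for $t\neq0$. The singularity of $a(x,x+tv,t,v)$ at $t=0$ is then removable, and $P$ is regular.
\end{proof}

\subsection{Construction of the weight}

For $v\in\mathcal E$, let $u=u_v(z,\zeta)$ be the small solution of $\rho(z-uv,\zeta)=0$. Near $0$, the quotient $u/\rho$ is holomorphic and close to $1$, uniformly in $v$. Moreover $u(z+tv,\zeta)=u(z,\zeta)+t$.

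\begin{proof}[Proof of Theorem~\ref{weight}]
Let $w_0$ and $P$ be given by Lemma~\ref{main}, and $Q$ by Lemma~\ref{inverse}. Fix $B$ and a small $T$. By these lemmas and \eqref{Pbound},
\begin{equation}\label{right}
\Pi^\chi_{k,w_0}(I+Q_T)-I\quad\text{is residual}
\end{equation}
for every cutoff $\chi$ supported in $\frac12B$. We now transfer $Q$ from $g$ to the weight.

Let $\kappa_y$ and $v=v_y$ be the data of $Q$, and let $u=u_v$. Integrating along the segment $[0,u]$, set
\[
w_y(z,\zeta)=\int_0^uw_0(z-sv,\zeta)\,\kappa_y(z-sv,s)\,ds,\qquad w=w_0+\int_Yw_y\,dy .
\]
For $\zeta=\bar z$ and $z\in\Omega$ near $0$, the argument of $u$ is small. So these integrals are defined, and $w_y=O(\delta^{\beta+1/2})$ uniformly in $y$. Thus $w$ is continuous and $|w|\asymp\delta^\beta$.

For $g\in\mathcal A(B)$ put
\[
\Psi_y(z,\zeta)=\int_0^u\!\!\int_0^Tw_0(z-sv,\zeta)\,\kappa_y(z-sv,s+t)\,g(z+tv)\,dt\,ds .
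\]
Replacing $z$ by $z+hv$ amounts to integrating the same function over $s$ from $-h$ to $u$ and over $t$ from $h$ to $T+h$. With $\partial_v=\sum v_j\partial_{z_j}$, it follows that
\begin{equation}\label{green}
\partial_v\Psi_y=w_0\int_0^T\kappa_y(z,t)g(z+tv)\,dt-w_y\,g+Z_y,
\end{equation}
where
\[
Z_y=g(z+Tv)\int_0^uw_0(z-sv,\zeta)\,\kappa_y(z-sv,s+T)\,ds .
\]
On a fixed neighborhood of $0$, $Z_y$ is $\rho^{\beta+1}$ times a holomorphic function bounded by $C\|g\|_{B,c}$, for some $c>0$. By \eqref{primitive}, on a smaller neighborhood $Z_y=\partial_{z_n}(\rho^{\beta+2}Z_y')$, with $Z_y'$ holomorphic and obeying the same kind of bound. Take $\chi$ supported in that neighborhood.

Multiply \eqref{green} by $\chi(z)k(x,\bar z)$, and integrate over $z\in\Omega$ and $y\in Y$. The kernel is antiholomorphic in $z$, and
\[
|\Psi_y|\le C\delta^{\beta+1}\int_0^Tt^{-1/2}|g(z+tv)|\,dt .
\]
So we may integrate by parts, and we obtain
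\[
\Pi^\chi_{k,w_0}(I+Q_T)g-\Pi^\chi_{k,w}g=\int_Y\!\int_\Omega k(x,\bar z)\big(\delta^{\beta+2}Z'_y\,\partial_{z_n}\chi-\Psi_y\,\partial_v\chi\big)\,dV\,dy .
\]
The right side is residual, by \eqref{geom} and the argument for \eqref{Pbound}. With \eqref{right}, this proves the theorem for this cutoff, and hence for all cutoffs.
\end{proof}

\subsection{The Bergman kernel is admissible}

Given a cutoff $\chi$, choose a cutoff $\chi'$ supported in the interior of $\{\chi=1\}$. For small $\epsilon>0$ the function $\delta+\epsilon\chi'$ is concave on $B$. Hence
\[
\Omega_\chi=\Omega\cup\{z\in B:\delta+\epsilon\chi'>0\}
\]
is a bounded pseudoconvex domain. It contains $0$ and agrees with $\Omega$ near $\supp d\chi$. By H\"ormander's theorem, $\db$ has a bounded linear solution operator in $L^2(\Omega_\chi)$.

For strongly pseudoconvex domains with real-analytic boundary, the next result is due to Kashiwara \cite{Ka77}; see \cite{Kan89}. We give a proof because we assume nothing about $\partial\Omega$ away from $p$.

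\begin{pro}\label{kashiwara}
For $x,z\in\Omega$ near $0$,
\[
K_\Omega(x,z)=\big(A_1\rho^{-n-1}+A_2\log\rho\big)(x,\bar z),
\]
with $A_1,A_2$ holomorphic near $0$ and $A_1(0)>0$.
\end{pro}

\begin{proof}
Take $\beta=0$ and $k_0(x,\zeta)=J(x,x,\zeta)\rho(x,\zeta)^{-n-1}$. In Lemma~\ref{main} we then have $w_0=1$, and $P$ is regular. Fix $B$ and $\chi$, take $Q$ from Lemma~\ref{inverse}, and set $k=(I+Q_T)k_0$, with $Q_T$ acting in $x$. For small $T$, the operator $\Pi^\chi_{k,1}-I=(I+Q_T)\Pi^\chi_{k_0,1}-I$ is residual.

The function $Q_Tk_0$ is an integral over $Y$ of terms
\[
\int_0^TH_y(x,\zeta,t)\,(t+u)^{-n-1}dt,\qquad u=u_{v_y}(x,\zeta),
\]
with $H_y$ holomorphic and uniformly bounded on a neighborhood of $0$ independent of $T$. Expand $H_y$ in powers of $t+u$ and integrate. For $(x,\zeta)$ near $0$, the result is a combination of $\rho^{-n}$ and $\log\rho$ with holomorphic coefficients. So $k$ has the asserted form near $0$, with $A_1(0)=J(0)\neq0$. We may shrink the support of $\chi$ into this neighborhood. It remains to show that $K_\Omega(x,z)-k(x,\bar z)$ is holomorphic in $(x,\bar z)$ near $0$; positivity of $K_\Omega(z)$ then gives $A_1(0)>0$.

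Write $k_x(z)=\overline{k(x,\bar z)}$ and $K_x=K_\Omega(\cdot,x)$. Solve $\db U_x=k_x\db\chi$ on $\Omega_\chi$. By \eqref{geom}, $U_x\in L^2(\Omega_\chi)$ is antiholomorphic in $x$ on a full neighborhood of $0$. Also $\overline{U_x(z)}$ is holomorphic in $(x,\bar z)$ near $0$.

For $x\in\Omega$ near $0$ we have $\chi k_x-U_x\in A^2(\Omega)$. Apply Lemma~\ref{smooth} to $\overline{U_x(z)}$ and recall that $\Pi^\chi_{k,1}-I$ is residual. We obtain a neighborhood $W$ of $0$ such that, for $g\in A^2(\Omega)$,
\[
\langle g,\chi k_x-U_x\rangle=g(x)+\ell_x(g),\qquad|\ell_x(g)|\le C\|g\|_{L^2(\Omega\setminus W)},
\]
where $\ell_x$ is holomorphic in $x$, with this bound, on a full neighborhood of $0$. Let $r_x\in A^2(\Omega)$ represent $\ell_x$. Then
\[
K_x=\chi k_x-U_x-r_x .
\]
This identity shows that $x\mapsto K_x|_{\Omega\setminus W}\in L^2(\Omega\setminus W)$ extends antiholomorphically across $0$. Extend $\ell_x$ to $L^2(\Omega\setminus W)$, by continuity and by zero on the orthogonal complement of $A^2(\Omega)|_{\Omega\setminus W}$. Then $\overline{r_x(z)}=\ell_x(K_z)$ is holomorphic in $(x,\bar z)$ near $0$, as required.
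\end{proof}

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}\label{S4}

By Proposition~\ref{reduce}, Theorem~\ref{T1} follows from the next statement, which does not need completeness.

\begin{pro}
Let $\Omega$ and $p$ be as in \S\ref{S3}. If a domain $D\subseteq\Omega$ satisfies \eqref{scale}, then $\lambda=1$.
\end{pro}

\begin{proof}
Work in the coordinates of \S\ref{S3}. Fix a branch of $(h_j)$ and $\eta$ on the convex set $\Omega\cap B$. After multiplying $h_j$ and $\eta$ by the powers $\lambda$ and $\lambda-1$ of the Jacobian of the coordinate change, \eqref{branch} and the inequality of Lemma~\ref{bounded} remain valid. Put $\beta=(n+1)(\lambda-1)$. By Proposition~\ref{kashiwara},
\begin{equation}\label{eta}
|\eta|^2\le C\delta^{-\beta}.
\end{equation}
If $\beta<0$, then $\eta$ tends to $0$ at $\partial\Omega\cap B$. Rad\'o's theorem, applied to its extension by zero, gives $\eta\equiv0$, which is false. So $\beta\ge0$.

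The kernel
\[
k=\rho^{-m}\big(A_1+A_2\rho^n\cdot\rho\log\rho\big)^\lambda,\qquad m=n+1+\beta=(n+1)\lambda,
\]
is admissible. Polarizing \eqref{branch} gives $k(x,\bar z)=\sum h_j(x)\overline{h_j(z)}$ for $x,z\in\Omega\cap B$. In particular $k$ is Hermitian. Let $w$ be the weight given by Theorem~\ref{weight}, and shrink $B$ so that the theorem applies.

\medskip\noindent{\bf Step 1. Two reproducing formulas.}
For $x\in\Omega\cap B$ let $L_x=\sum\overline{h_j(x)}\phi_j\in A^2(D)$. Then $\|L_x\|\le C\delta(x)^{-m/2}$. By \eqref{branch},
\[
\overline{L_x(z)}=k(x,\bar z)/\overline{\eta(z)}\quad(z\in D\cap B),\qquad
\langle G,L_x\rangle_{L^2(D)}=\eta(x)G(x)\quad(G\in A^2(\Omega)).
\]
Define, almost everywhere on $\Omega\cap B$,
\[
\Sigma=\mathbf 1_D/\bar\eta-\eta w .
\]
Since $|k|$ is bounded below and $L_x\in L^2(D)$, the first term is in $L^2$. The second is bounded, by \eqref{eta}. So $\Sigma\in L^2(\Omega\cap B)$. We shall show that $\Sigma$ vanishes near $0$.

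Fix a cutoff $\chi_0$, and then a cutoff $\chi$ supported in the interior of $\Omega_{\chi_0}\cap\{\chi_0=1\}$. For $G\in A^2(\Omega)$ we have $\eta G\in\mathcal A(B)$ by \eqref{eta}, and
\begin{align*}
\Phi(x):={}&\int_\Omega\chi\,k(x,\bar z)\,G\,\Sigma\,dV\\
={}&\big(I-\Pi^\chi_{k,w}\big)(\eta G)(x)-\langle(1-\chi)G,L_x\rangle_{L^2(D)} .
\end{align*}
By Theorem~\ref{weight}, there is a neighborhood $W\subseteq B$ of $0$, independent of $G$, such that
\begin{equation}\label{Phi}
|\Phi(x)|\le C\delta(x)^{-m/2}\|G\|_{L^2(\Omega\setminus W)},\qquad x\in\Omega\cap W .
\end{equation}

\medskip\noindent{\bf Step 2. Testing on exponentials.}
Fix multi-indices $\alpha,\gamma$ and let $\tau\to+\infty$. Below, $c$ denotes positive constants independent of $\alpha$, $\gamma$ and $\tau$. The other constants may depend on $\alpha$ and $\gamma$.

Solve $\db U=z^\alpha e^{-\tau z_n}\db\chi_0$ on $\Omega_{\chi_0}$, and put $G=\chi_0z^\alpha e^{-\tau z_n}-U\in A^2(\Omega)$. By \eqref{geom}, $\|U\|_{L^2(\Omega_{\chi_0})}=O(e^{-c\tau})$. Moreover $U$ is holomorphic on a fixed neighborhood of $\supp\chi$. Therefore
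\begin{equation}\label{peak}
\|G\|_{L^2(\Omega\setminus W)}=O(e^{-c\tau}),\qquad\sup_{\supp\chi}|G-z^\alpha e^{-\tau z_n}|=O(e^{-c\tau}).
\end{equation}

We use the standard estimate
\begin{equation}\label{FR}
\int_{\Omega\cap B}|k(x,\bar z)|\,\delta(x)^{\beta-1/4}\,dV(x)\le C\delta(z)^{-1/4}.
\end{equation}
To verify it, take $s_1=\delta(x)$, $s_2=\operatorname{Im}\rho(x,\bar z)$ and $y=x'-z'$ as coordinates. By \eqref{geom}, $|k|\le C(\delta(z)+s_1+|s_2|+|y|^2)^{-m}$. Now rescale $s_1,s_2$ by $\delta(z)$ and $y$ by $\delta(z)^{1/2}$.

The function $G$ is bounded on $\Omega\cap\supp\chi$ uniformly in $\tau$, and $\Sigma\delta^{-1/4}\in L^1$. So \eqref{FR} gives $\int_{\Omega\cap W}|\Phi|\delta^{\beta-1/4}dV\le C$. Use this where $\delta<\epsilon$, and use \eqref{Phi} and \eqref{peak} where $\delta\ge\epsilon$. We get
\[
\int_{\Omega\cap W}|\Phi|\,\delta^\beta dV\le C\epsilon^{1/4}+Ce^{-c\tau}\epsilon^{-m/2}.
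\]
With $\epsilon=e^{-c\tau/m}$, the right side is exponentially small.

Let $g=z^\gamma e^{-\tau z_n}$, and let $\chi_1$ be a cutoff supported in $W$. By Fubini's theorem and the Hermitian symmetry of $k$,
\[
\int_\Omega\chi\,G\,\Sigma\,\overline{\Pi^{\chi_1}_{k,w}g}\,dV=\int_\Omega\chi_1\Phi\,\overline{gw}\,dV=O(e^{-c\tau}).
\]
By Theorem~\ref{weight}, $\Pi^{\chi_1}_{k,w}g=g+O(e^{-c\tau})$ on $\Omega\cap W_1$, for a fixed neighborhood $W_1$ of $0$. On $(\Omega\cap\supp\chi)\setminus W_1$ we have $G=O(e^{-c\tau})$, while $|\Pi^{\chi_1}_{k,w}g-g|\le C\delta^{-1/4}$ by \eqref{FR}. We may thus replace $\Pi^{\chi_1}_{k,w}g$ by $g$. By \eqref{peak}, there is then $c_0>0$ such that, for all $\alpha$ and $\gamma$,
\begin{equation}\label{laplace}
\int_\Omega e^{-2\tau\re z_n}\,z^\alpha\bar z^\gamma\,\chi\,\Sigma\,dV=O(e^{-2c_0\tau}).
\end{equation}

\medskip\noindent{\bf Step 3. Conclusion.}
Let $\nu$ be the image of the measure $z^\alpha\bar z^\gamma\chi\Sigma\,dV$ on $\Omega$ under $\re z_n$. It has compact support in $[0,\infty)$. The entire function $\int e^{\tau(c_0-s)}d\nu(s)$ has exponential type. It is bounded on the imaginary axis and, by \eqref{laplace}, on the positive real axis. By the Phragm\'en--Lindel\"of principle it is bounded for $\re\tau\ge0$. The Paley--Wiener theorem now gives $\supp\nu\subseteq[c_0,\infty)$.

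Hence $\int_{\Omega\cap\{\re z_n<c_0\}}z^\alpha\bar z^\gamma\chi\Sigma\,dV=0$ for all $\alpha,\gamma$. By the Weierstrass approximation theorem, $\Sigma=0$ almost everywhere near $0$; that is,
\[
\mathbf 1_D=|\eta|^2w\quad\text{almost everywhere on $\Omega$ near $0$.}
\]
The right side is continuous, and it is nonzero almost everywhere. So it is identically $1$. Thus $1/\eta$ is holomorphic there, and $|1/\eta|^2\le C\delta^\beta$. If $\beta>0$, Rad\'o's theorem gives $1/\eta\equiv0$, which is absurd. Hence $\beta=0$ and $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
A bounded pseudoconvex domain with $C^1$ boundary is a model domain \cite{Oh81}. If its boundary is real-analytic, then a boundary point farthest from the origin is strongly pseudoconvex, and Theorem~\ref{T1} applies.

The ellipsoids are hyperconvex, hence model domains \cite{BP98,He99}. Their boundaries are real-analytic and strongly pseudoconvex where no coordinate vanishes.

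The Hartogs domains have the form $\{e^{\psi(z)}\|\zeta\|^2<1\}$, where $i\partial\db\psi$ is a homogeneous K\"ahler metric on the base. Such a metric is real-analytic, and so $\psi$ is real-analytic. By \cite[Lemma 7.1]{ETX26}, these are model domains, and the hypersurface $e^\psi\|\zeta\|^2=1$ is strongly pseudoconvex.
\end{proof}

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C2}}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $F$, $D$ and $\lambda$ be as in Proposition~\ref{reduce}. We must show that $\lambda=1$. The function $h=\log(K_D/K_\Omega)\circ F$ on $M$ satisfies
\begin{equation}\label{h}
h\ge0,\qquad i\partial\db h=(1-\lambda^{-1})\,\omega_M .
\end{equation}
After a translation and a change of $\varepsilon$, we have $p=0$ and $2\varepsilon\mathcal C\subseteq M$, with $\varepsilon\le\frac12$.

\medskip\noindent{\bf Step 1. The function $h$ is bounded on $\varepsilon\mathcal C$.}
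For $z\in M$, let $E_z$ be the set of $X$ such that $z+sX\in\mathcal C$ for all complex $s$ with $|s|\le1$. It is the open unit ball of a norm $\|\cdot\|_z$.

Given $X\ne0$, choose $s$ with $|s|=1/\|X\|_z$ and $z+sX\in\partial\mathcal C$. There is a complex affine function $\ell$ with $\ell(z)=0$, $\re\ell<1$ on $\mathcal C$, and $\re\ell(z+sX)=1$. Then $b=\ell/(2-\ell)$ maps $M$ into the unit disk, and
\begin{equation}\label{b}
b(z)=0,\qquad|db_z(X)|\ge\tfrac12\|X\|_z .
\end{equation}
By Lemma~\ref{bounded}, $b\circ F^{-1}$ extends to a map of $\Omega$ into the unit disk. Thus $I_\Omega(F(z))\subseteq dF_z(2E_z)$, and \eqref{BZ} yields
\[
K_\Omega(F(z))\,|\det dF_z|^2\ge\frac1{2^{2n}\vol E_z}.
\]
If $z\in\varepsilon\mathcal C$, then $z+\varepsilon E_z\subseteq(1-\varepsilon)z+\varepsilon\mathcal C\subseteq2\varepsilon\mathcal C\subseteq M$. The mean value inequality on this balanced set gives $K_M(z)\le1/(\varepsilon^{2n}\vol E_z)$. Therefore $0\le h\le2n\log(2/\varepsilon)$ on $\varepsilon\mathcal C$.

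\medskip\noindent{\bf Step 2. Rescaling on a line.}
Test the extremal problem for the Bergman metric with $b\,K_M(\cdot,z)$. By \eqref{b},
\begin{equation}\label{lu}
\sum_{j,l}\frac{\partial^2\log K_M}{\partial z_j\partial\bar z_l}(z)\,X_j\overline{X_l}\ge\tfrac14\|X\|_z^2 .
\end{equation}
Fix $X\in\mathcal C$. The set $L=\{s\in\bC:sX\in\mathcal C\}$ is open and convex, with $0\in\partial L$. As $t\downarrow0$, the sets $t^{-1}\varepsilon L$ increase to an open sector $S$ of angle at most $\pi$. For $s\in L$,
\[
\|X\|_{sX}=1/\dist(s,\partial L)\ge1/\dist(s,\partial S).
\]

Suppose that $\lambda\ne1$. By Step 1, the functions $u_t(s)=4(1-\lambda^{-1})^{-1}h(tsX)$ on $t^{-1}\varepsilon L$ are uniformly bounded. By \eqref{h} and \eqref{lu}, they satisfy $\partial_s\partial_{\bar s}u_t\ge\dist(s,\partial S)^{-2}$. A weak limit $u\in L^\infty(S)$ satisfies the same inequality in the sense of distributions.

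Near a point of an edge of $S$, choose Euclidean coordinates $(x,y)$ in which $S=\{y>0\}$. Let $\vartheta\ge0$ be a nonzero test function of $x$ with small support. Then $U(y)=\int\vartheta(x)u(x,y)\,dx$ is essentially bounded, and $U''\ge cy^{-2}-C$ for small $y>0$, with $c>0$. So $U+c\log y+Cy^2/2$ is convex, and hence bounded below near $0$. This forces $U\to+\infty$ as $y\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C2}]
Let $p\in\partial M$ be farthest from the origin, so that $M\subseteq B_2=\{|z|<|p|\}$ and $p\in\partial\mathcal C$. Since $\partial M$ is $C^{1,1}$, there is a ball $B_1\subseteq M$ with $p\in\partial B_1$. The two balls are tangent at $p$, so $B_1=p+\varepsilon(B_2-p)$ for some $\varepsilon>0$. This gives \eqref{hull}, and Theorem~\ref{T2} applies.

By Lemma~\ref{bounded}, $F^{-1}$ extends to a holomorphic map $G\colon\Omega\to\bC^n$. As $D$ is dense in $\Omega$, we have $G(\Omega)\subseteq\overline M$. Let $Z=\{\det dG=0\}$, which is disjoint from $D$. The map $G$ is open on $\Omega\setminus Z$, so it sends this set into the interior of $\overline M$, which is $M$. By density, $F\circ G$ is the identity there. Hence $D=\Omega\setminus Z$.

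It follows that $D$, and therefore $M$, is pseudoconvex. By \cite{Oh81}, $\omega_M$ is complete. So $D$ is complete for $\omega_\Omega$, and $D=\Omega$.
\end{proof}

\section{Proof of Proposition~\ref{unstable}}\label{S6}

Let $w=\frac12(1-|z|^2)^{(n+1)(\lambda-1)}$. The weighted Bergman space $A^2(\bB^n,w)$ has as its kernel a constant multiple of $K_{\bB^n}^\lambda$. Divide each cube of a Whitney decomposition of $\bB^n$ into $N^{2n}$ equal cubes. From each resulting cube $I$, with center $c_I$, remove the concentric closed cube $I'$ for which $\vol(I\setminus I')=w(c_I)\vol I$. What remains is a domain $D$. By Hartogs' theorem, every $g\in A^2(D)$ extends holomorphically to $\bB^n$.

On a cube of side $l$, Cauchy's formula in the variable $z_1$ bounds the integral of $|g|^2$ by $Cl$ times its boundary integral. Averaging over the concentric cubes between $I'$ and $I$ gives
\[
w(c_I)\int_I|g|^2dV\le C\int_{I\setminus I'}|g|^2dV .
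\]
Hence $A^2(D)\subseteq A^2(\bB^n,w)$.

Conversely, let $g\in A^2(\bB^n,w)$. By Cauchy's estimates, the oscillation of $|g|^2$ on $I$ is at most $C/N$ times the mean of $|g|^2$ over a fixed small enlargement of the Whitney cube containing $I$. Also $w=(1+O(1/N))w(c_I)$ on $I$. The enlarged cubes have bounded overlap, so summation gives
\[
\int_D|g|^2dV=\big(1+O(1/N)\big)\int_{\bB^n}|g|^2w\,dV,
\]
uniformly in $g$. By the extremal characterization of the Bergman metric, $\omega_D=(1+O(1/N))\lambda\omega_{\bB^n}$ uniformly on $D$, as Hermitian forms. It remains to take $N$ large.\qed

\begin{thebibliography}{DKSU09}
\bibitem[An06]{An06} M. Andersson, \emph{Integral representation with weights II, division and interpolation}, Math. Z. 254 (2006); arXiv:math/0511238.
\bibitem[BBS08]{BBS08} R. Berman, B. Berndtsson and J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008).
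\bibitem[BA82]{BA82} B. Berndtsson and M. Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier 32 (1982).
\bibitem[BP98]{BP98} Z. B{\l}ocki and P. Pflug, \emph{Hyperconvexity and Bergman completeness}, Nagoya Math. J. 151 (1998).
\bibitem[BZ15]{BZ15} Z. B{\l}ocki and W. Zwonek, \emph{Estimates for the Bergman kernel and the multidimensional Suita conjecture}, New York J. Math. 21 (2015).
\bibitem[BS76]{BS76} J.-M. Bony and P. Schapira, \emph{Propagation des singularit\'es analytiques pour les solutions des \'equations aux d\'eriv\'ees partielles}, Ann. Inst. Fourier 26 (1976).
\bibitem[DKSU09]{DKSU09} D. Dos Santos Ferreira, C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, \emph{On the linearized local Calder\'on problem}, Math. Res. Lett. 16 (2009).
\bibitem[ETX26]{ETX26} P. Ebenfelt, J. N. Treuer and M. Xiao, \emph{A new strong rigidity phenomenon for the Bergman metric}, arXiv:2608.15998.
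\bibitem[He99]{He99} G. Herbort, \emph{The Bergman metric on hyperconvex domains}, Math. Z. 232 (1999).
\bibitem[HL]{HL} X. Huang and S.-Y. Li, \emph{Bergman metrics as pull backs of the Fubini--Study metrics}, arXiv:2302.13456; and \emph{On point separation of Bergman space on Stein manifolds with constant holomorphic sectional curvature}, arXiv:2602.06813.
\bibitem[Kan89]{Kan89} A. Kaneko, \emph{Introduction to Kashiwara's microlocal analysis for the Bergman kernel}, lecture notes, KAIST, 1989.
\bibitem[Ka77]{Ka77} M. Kashiwara, \emph{Analyse micro-locale du noyau de Bergman}, S\'eminaire Goulaouic--Schwartz 1976/77, Expos\'e 8.
\bibitem[Lu66]{Lu66} Q.-K. Lu, \emph{On Kaehler manifolds with constant curvature}, Chinese Math. 8 (1966).
\bibitem[Mo12]{Mo12} N. Mok, \emph{Extension of germs of holomorphic isometries up to normalizing constants with respect to the Bergman metric}, J. Eur. Math. Soc. 14 (2012).
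\bibitem[Oh81]{Oh81} T. Ohsawa, \emph{A remark on the completeness of the Bergman metric}, Proc. Japan Acad. Ser. A 57 (1981).
\bibitem[RSV20]{RSV20} O. Rouby, J. Sj\"ostrand and S. V\~u Ng\d{o}c, \emph{Analytic Bergman operators in the semiclassical limit}, Duke Math. J. 169 (2020).
\bibitem[SU16]{SU16} J. Sj\"ostrand and G. Uhlmann, \emph{Local analytic regularity in the linearized Calder\'on problem}, Anal. PDE 9 (2016).
\bibitem[Su49]{Su49} D. B. Sumner, \emph{An inversion formula for the generalized Stieltjes transform}, Bull. Amer. Math. Soc. 55 (1949).
\bibitem[Yu26]{Yu26} Y. Yuan, \emph{Holomorphic Bergman isometries between bounded domains and the extension of Lu's theorem}, arXiv:2608.15991.
\end{thebibliography}
\end{document}
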